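# The exact consistency threshold for constrained maximum likelihood in location–scale mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanaka and Takemura proved that the maximum likelihood estimator (MLE) of a univariate location–scale mixture of known order is strongly consistent when the scales are bounded below by $c_n=\exp(-n^d)$, $0<d<1$. We find the exact threshold in every dimension $p$, for bounds on scales or on their ratios, when only an upper bound on the order is known. Let the true density have order $M_0$, and let $D_j$ be its Kullback–Leibler distance from the mixtures of $j$ components. The threshold is
$$\frac{\log(1/c_n)}{n}=\frac{1}{\lfloor (p+1)^2/4\rfloor}\ \min_{j<M_0}\frac{D_j}{M_0-j}.$$
We identify the limits of the MLE beyond the threshold and obtain the Hellinger rate $\sqrt{\log n/n}$ below it. For Gaussian mixtures we also find the second-order term of the threshold.

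## 1. Previous results and what is new

The likelihood of a location–scale mixture is unbounded, so one bounds the scales, or their ratios, below by a number $c_n$. Hathaway [6] proved consistency for univariate normal mixtures under a fixed ratio bound, and asked how fast the bound may tend to zero. Tan, Chen and Zhang [8] allowed $\log(1/c_n)=O(\log^2n)$. The best results I know of are the following.

* Tanaka and Takemura [10] allow the scale bound $c_n=\exp(-n^d)$, $d<1$. They assume dimension one, known order, and kernels with tails $O(|z|^{-\beta})$, $\beta>1$. They remark that consistency fails for bounds decaying faster than $e^{-n}$, and assert a multivariate extension without proof.
* Tanaka [9] obtains the same rate for the ratio bound, assuming $\beta>2$.
* In higher dimensions, consistency is known for a fixed eigenvalue-ratio bound [3] and for penalized normal likelihoods [1]. Hellinger rates for normal mixtures are known on compact sieves [4, 5].

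This paper proves five results.

1. Under a truly exponential bound, the MLE approaches the minimizers of Kullback–Leibler divergence plus a fixed cost per component (Theorem 1).
2. Consistency has an exact threshold, which is always positive (Theorem 2).
3. For unimodal kernels, consistency at every true mixture holds **if and only if** $\log(1/c_n)=o(n)$ (Corollary 3). This gives an exact answer to Hathaway's question.
4. Below the threshold, the MLE has a nearly parametric rate. If $c_n$ decays faster than every power of $n$, it also recovers the order (Theorem 4).
5. For Gaussian mixtures, the critical value of $\log(1/c_n)$ is determined up to $o(\sqrt{n\log\log n})$ (Theorem 5).

The proofs use Wald's compactification idea and the device from [10] of adding a constant to the nondegenerate part of the mixture. Counting the observations under a narrow component appears in [1, 2, 9, 10]. The main new ingredient is Lemma 7, a sharp bound on the likelihood that a single degenerate component can gain.

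## 2. Setting and results

Fix probability densities $k_1,\dots,k_M$ on $\mathbb R^p$, called kernels. Let $\Omega$ be the set of pairs $(\mu,A)$ with $\mu\in\mathbb R^p$ and $A$ symmetric positive definite. A parameter $\theta$ consists of weights $\alpha_m\ge0$ summing to one and pairs $(\mu_m,A_m)\in\Omega$. Put
$$f_\theta=\sum_{m=1}^M\alpha_m\phi_m,\qquad \phi_m(x)=\frac{k_m(A_m^{-1}(x-\mu_m))}{\det A_m}.$$
Let $s_m$ be the least eigenvalue of $A_m$, and let $t_m=\log^+(1/s_m)$.

The observations $X_1,X_2,\dots$ are i.i.d. with law $P$ and density $f_0$. **Throughout we assume:**

**(K)** Each $k_m$ is bounded and continuous almost everywhere, and $|z|^pk_m(z)\to0$ as $|z|\to\infty$.

**(P)** $f_0$ is bounded and $E\log(1+|X_1|)<\infty$.

Every bounded unimodal density on $\mathbb R$ satisfies (K). Some results use two further conditions.

**(T)** $k_m(z)\le C(1+|z|)^{-\beta}$ for some $\beta>p$.

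**(H)** For some $\nu>0$, the functions $k_m^\delta(z)=\sup_{|y-z|<\delta}k_m(y)$ satisfy $\int k_m^\delta\le1+C\delta^\nu$ for $0<\delta\le1$.

Condition (H) holds with $\nu=1$ for univariate kernels of bounded variation and for bounded radially nonincreasing kernels.

Let $c_n\in(0,1)$ tend to zero. The set $\Theta_n$ is defined by one of the following constraints, imposed for all $m,l$:

* the floor $s_m\ge c_n$;
* Hathaway's ratio constraint $A_m^2\succeq c_n^2A_l^2$;
* the eigenvalue-ratio constraint $s_m\ge c_n\|A_l\|$.

**With either ratio constraint we also assume (T).**

Write $\ell_n(g)=\sum_{i\le n}\log(g(X_i)/f_0(X_i))$. An *MLE* is any $\hat\theta_n\in\Theta_n$ whose density $\hat f_n$ satisfies $\ell_n(\hat f_n)\ge\sup_{\Theta_n}\ell_n(f_\theta)-1$. It is *consistent* if $\|\hat f_n-f_0\|_1\to0$. The null sets below do not depend on the choice of MLE. Define
$$L_n=\log(1/c_n),\qquad \kappa=\Big\lfloor\frac{(p+1)^2}{4}\Big\rfloor,\qquad \gamma_n=\frac{\kappa L_n}{n}.$$

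Let $\mathcal G_j$ be the set of densities $f_\theta$ with at most $j$ nonzero weights. The order $\operatorname{ord}g$ is the least $j$ such that $g$ equals a member of $\mathcal G_j$ almost everywhere. For a subprobability density $g$, put
$$D(g)=\int f_0\log(f_0/g)\in[0,\infty],\qquad D_j=\inf_{g\in\mathcal G_j}D(g).$$

**Theorem 1 (limits of the MLE).** *Assume $D_M<\infty$; the model may be misspecified. For $0\le\gamma<\infty$, the set $\mathcal M_\gamma$ of minimizers of*
$$D(g)+\gamma\operatorname{ord}g,\qquad g\in\mathcal G_M,$$
*is nonempty. Almost surely, every subsequence along which $\gamma_n\to\gamma<\infty$ has a further subsequence along which $\|\hat f_n-g\|_1\to0$ for some $g\in\mathcal M_\gamma$.*

*If $\gamma>0$, then along this subsequence exactly $\operatorname{ord}g$ components converge in $\Omega$. The others satisfy $\hat\alpha_m\to0$ and $\hat t_m/L_n\to1$.*

In the remaining results, $f_0\in\mathcal G_M$ has order $M_0\le M$, and
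$$\gamma^*=\min_{1\le j<M_0}\frac{D_j}{M_0-j}\qquad(\min\emptyset=\infty).$$

**Theorem 2 (the threshold).** *We have $\gamma^*>0$.*

1. *If $\limsup\gamma_n<\gamma^*$, the MLE is almost surely consistent. If also $M=M_0$, the distance from $\hat\theta_n$ to $\{\theta:f_\theta=f_0\text{ a.e.}\}$ tends to zero almost surely.*
2. *If $\limsup\gamma_n>\gamma^*$, the MLE is almost surely not consistent.*

The hypotheses of [10] imply (K), (P) and (T). Thus, identifying densities that agree almost everywhere as in [9], the results of [9, 10] on constrained MLEs are the case $p=1$, $M=M_0$, $\gamma_n\sim n^{d-1}$.

**Corollary 3.** *Let $M\ge2$. Suppose all kernels equal $k$, where $\int k(z)\log(1+|z|)\,dz<\infty$ and $k(uz)\ge k(z)$ for $0<u\le1$. The following are equivalent:*

* *the MLE is almost surely consistent for every $f_0\in\mathcal G_M$;*
* *it is almost surely consistent for every $f_0$ of order exactly $M$;*
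* *$\log(1/c_n)=o(n)$.*

Let $h^2(f,g)=\int(\sqrt f-\sqrt g)^2$.

**Theorem 4 (rate and order).** *Assume (T), (H) and $\limsup\gamma_n<\gamma^*$. Almost surely,*
$$h^2(\hat f_n,f_0)=O(\log n/n).$$
*The $M_0$ largest of the $\hat s_m$ stay bounded away from zero, and the other components satisfy $\hat t_m=L_n+O(\log n)$. In particular, if $L_n/\log n\to\infty$, then eventually $\#\{m:\hat s_m>\sqrt{c_n}\}=M_0$.*

**Theorem 5 (second-order threshold).** *Let all kernels be standard Gaussian, and let $M_0\ge2$. Define $b_n$ and $b^*$ by*
$$\kappa L_n=\gamma^*n-b_n\sqrt{2n\log\log n},\qquad b^*=\sup_{g\in\mathcal M_{\gamma^*}\setminus\{f_0\}}\frac{\operatorname{sd}(g)}{M_0-\operatorname{ord}g},$$
*where $\operatorname{sd}(g)$ is the standard deviation of $\log(g/f_0)(X_1)$. Then $0<b^*<\infty$. The MLE is almost surely consistent if $\liminf b_n>b^*$, and almost surely not consistent if $\limsup b_n<b^*$.*

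*In particular, $c_n=e^{-an}$ gives strong consistency if and only if $a<\gamma^*/\kappa$.*

**Examples.** For a Gaussian mixture of order two,
$$\gamma^*=\tfrac12\log\det(2\pi e\operatorname{Cov}X_1)+\int f_0\log f_0 .$$
For uniform kernels and $f_0=\frac12U[0,1]+\frac12U[a-1,a]$ with $a>2$, we get $\gamma^*=\log(a/2)$. So $c_n=r^n$ gives consistency for $r>2/a$ and inconsistency for $r<2/a$.

The boundary case $\limsup\gamma_n=\gamma^*$, including the case where both are infinite, is not treated beyond Theorem 5.

## 3. The likelihood gained by one component

Constants $c,C$ may change from line to line, but do not depend on $n$ or $\theta$. Constants in $O(\cdot)$ may depend on the sample path.

First, $\log f_0(X_1)$ is integrable. It is bounded above. With $w(x)=(1+|x|)^{-p-1}$ we have $E\log^+(w/f_0)(X_1)\le\int w<\infty$, and $\log w(X_1)$ is integrable by (P).

We work on the probability-one event where the strong law holds for $\log f_0$, the empirical measures $P_n$ converge weakly to $P$, and the next lemma holds.

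For $n>p$, let $\rho_n\ge n$ be the least number such that, for every $i\le n$:

* $|X_i|\le\rho_n$;
* $f_0(X_i)\ge1/\rho_n$;
* $X_i$ is at distance at least $1/\rho_n$ from the affine hull of any $p$ other points among $X_1,\dots,X_n$.

**Lemma 6.** *Almost surely the following hold.*

(a) *$\log\rho_n=o(n)$. If $E|X_1|^\delta<\infty$ for some $\delta>0$, then $\rho_n\le n^C$ eventually.*

(b) *For large $n$ and every $j\ge1$, any convex set containing $p+1+j$ of $X_1,\dots,X_n$ has volume at least $v_{n,j}=c\,(j/n)\,n^{-(p+4)/j}$.*

*Proof.* (a) Take $R_n=ne^{\varepsilon n}$ with $\varepsilon>0$ arbitrary, or $R_n=n^{1+1/\delta}$ under the moment assumption. By Borel–Cantelli, $\max_{i\le n}|X_i|\le R_n$ eventually.

Put $\eta=R_n^{-2p-2}$. Consider the event that some $X_i$ with $|X_i|\le R_n$ has $f_0(X_i)<\eta$ or lies within $\eta$ of the affine hull of $p$ others. Since $f_0$ is bounded, its probability is at most
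$$C\eta\,(nR_n^p+n^{p+1}R_n^{p-1})\le Cn^{-2}.$$
Hence $\rho_n\le R_n^{2p+2}$ eventually.

(b) Suppose $p+1+j$ observations lie in a convex set of volume at most $v$. Among them choose $Y_0,\dots,Y_p$ spanning a simplex of maximal volume. By maximality and Cramer's rule, the other $j$ lie in the parallelepiped $Y_0+\sum_{r=1}^p[-1,1](Y_r-Y_0)$, whose volume is at most $2^pp!\,v$.

Let $C_0=2^pp!\,\|f_0\|_\infty$. A union bound over the vertices and the other $j$ points bounds the probability of such a configuration by
$$n^{p+1}\binom nj(C_0v)^j\le n^{p+1}(eC_0nv/j)^j .$$
For $v=v_{n,j}$ and $c=1/(eC_0)$ this is $n^{-3}$. Sum over $j\le n$ and apply Borel–Cantelli. ∎

**Lemma 7.** *For large $n$, the following hold for every component $\phi$, with any of the kernels and any $(\mu,A)\in\Omega$, and for every $\varepsilon\in(0,1]$. Let $s$ be the least eigenvalue of $A$, and let $t=\log^+(1/s)$.*

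(a) *For every set $J$ of at most $p+1$ indices,*
$$\sum_{i\in J}\log^+\frac{\phi(X_i)}\varepsilon\le\kappa t+C\log\frac{\rho_n}\varepsilon .$$

(b) *With $N=\#\{i\le n:\phi(X_i)>\varepsilon\}$,*
$$\sum_{i\le n}\log^+\frac{\phi(X_i)}\varepsilon\le\kappa t+C\log\frac{\rho_n}\varepsilon+C\log^2n+N\log\frac{Cn}{\varepsilon N},$$
*where the last term is zero if $N=0$.*

(c) *Under (T), $\phi(X_i)\le C\rho_n^\beta s^{\beta-p}$ for all but at most $p$ indices $i\le n$.*

*Proof.* (a) Let $x_1,\dots,x_q$ be the observations indexed by $J$ at which $\phi>\varepsilon$. We may assume $q\ge1$. Put $z_i=A^{-1}(x_i-\mu)$, labelled so that $|z_1|$ is least. Let $\lambda_1\ge\dots\ge\lambda_p=s$ be the eigenvalues of $A$.

The vectors $x_i-x_1$, $2\le i\le q$, span a parallelepiped of $(q-1)$-dimensional volume at least $\rho_n^{-(q-1)}$. The map $A$ multiplies such volumes by at most $\lambda_1\cdots\lambda_{q-1}$. Since $|z_i-z_1|\le2|z_i|$, Hadamard's inequality gives
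$$\rho_n^{-(q-1)}\le\lambda_1\cdots\lambda_{q-1}\prod_{i=2}^q2|z_i| .$$
Let $r=\min(q,p)$. By (K), the kernel is at most $C(1+|z|)^{-r}$. Therefore
$$\prod_{i=1}^q\phi(x_i)\le C\rho_n^{p^2}\,\frac{(\lambda_1\cdots\lambda_{q-1})^r}{(\lambda_1\cdots\lambda_p)^q}.$$
For $q\le p$ the fraction equals $(\lambda_q\cdots\lambda_p)^{-q}\le s^{-q(p+1-q)}$. For $q=p+1$ it equals $1/\det A\le s^{-p}$. Since $\max_q q(p+1-q)=\kappa\ge p$, part (a) follows.

(b) By (K), for $y>0$ the set $\{\phi\ge y\}$ lies in an ellipsoid of volume $C/y$. By Lemma 6(b), the $(p+1+j)$-th largest of the values $\phi(X_i)$ is therefore at most $C(n/j)n^{(p+4)/j}$.

Apply (a) to the $p+1$ largest values. The others contribute at most
$$\sum_{j=1}^N\Big(\log\frac{Cn}{\varepsilon j}+\frac{(p+4)\log n}{j}\Big).$$
Now use $N!\ge(N/e)^N$ and $\sum_{j\le n}1/j\le1+\log n$.

(c) Let $e$ be a unit eigenvector of $A$ for $s$. Take any $p+1$ observations $x_0,\dots,x_p$, with barycentric coordinate functions $\psi_0,\dots,\psi_p$. Then $|\nabla\psi_i|\le\rho_n$ and
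$$e=\sum_i\big(e\cdot(x_i-\mu)\big)\nabla\psi_i .$$
So some $i$ has $|e\cdot(x_i-\mu)|\ge1/((p+1)\rho_n)$. Hence all but at most $p$ observations satisfy $|A^{-1}(X_i-\mu)|\ge1/((p+1)\rho_ns)$. Use (T) and $\det A\ge s^p$. ∎

The gain in (a) is attained by a component concentrated near the affine hull of $\lfloor(p+1)/2\rfloor$ observations.

**Lemma 8.** *Fix $g\in\mathcal G_j$ with $D(g)<\infty$. Almost surely,*
$$\sup_{\Theta_n}\ell_n(f_\theta)\ge\ell_n(g)+(M-j)\kappa L_n-O(\log n).$$

*Proof.* Represent $g$ with $j$ of the kernels. Each remaining kernel $k_m$ is positive at one of its continuity points $z_m$. So there are $a,r>0$ such that $k_m\ge a$ on the ball of radius $r$ about $z_m$.

Let $q=\lfloor(p+1)/2\rfloor$. Assign to the remaining kernels disjoint groups of $q$ points among $X_1,\dots,X_{Mq}$. Let $V_m$ be the $(q-1)$-dimensional space spanned by the differences within group $m$. Choose $\Lambda\ge1$, independent of $n$, larger than all eigenvalues used in $g$ and larger than $\operatorname{diam}\{X_1,\dots,X_{Mq}\}/r$.

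Let $A_m$ act as $\Lambda$ on $V_m$ and as $\Lambda c_n$ on $V_m^\perp$. Put $\mu_m=x-A_mz_m$ for one point $x$ of the group. At every point of the group,
$$\phi_m\ge a\Lambda^{-p}c_n^{-(p+1-q)}.$$
Give each new component weight $1/n$, and give $g$ the remaining weight. For large $n$ all eigenvalues lie in $[\Lambda c_n,\Lambda]$, so all three constraints hold.

Relative to $g$, each group gains at least $q(p+1-q)L_n-O(\log n)=\kappa L_n-O(\log n)$. The other observations lose $O(1)$ in total. ∎

**Lemma 9.** *If $D_M<\infty$, then almost surely $\sup_{\Theta_n}\ell_n(f_\theta)$ is finite for large $n$, and every MLE satisfies*
$$\hat t_m\le L_n+O(\log\rho_n+L_n/n)\qquad\text{for all }m .$$

*Proof.* By Lemma 8 and the strong law, the supremum is at least $-O(n)$. For the floor, the rest is immediate.

Both ratio constraints imply $s_m\ge c_ns_l$. Hence $t_m\le L_n+T$, where $T=\min_lt_l$. If $T=0$, the floor constraint holds.

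If $T>0$, then $s_m\le e^{-T}$ for all $m$. By Lemma 7(c), $f_\theta(X_i)\le C\rho_n^\beta e^{-(\beta-p)T}$ outside a set of $Mp$ indices. At those indices use $f_\theta\le Ce^{p(L_n+T)}$. Since $f_0(X_i)\ge1/\rho_n$, for large $n$ we obtain
$$\ell_n(f_\theta)\le C(n\log\rho_n+L_n)-\tfrac12(\beta-p)nT .$$
Thus the supremum is finite, and $T=O(\log\rho_n+L_n/n)$ at an MLE. ∎

## 4. Proofs of Theorems 1 and 2 and Corollary 3

Call a sequence of parameters *resolved* if its weights converge and there is a set $S\subset\{1,\dots,M\}$ such that:

* for $m\in S$, the pair $(\mu_m,A_m)$ converges in $\Omega$;
* for $m\notin S$, it leaves every compact subset of $\Omega$, and $\phi_m\to0$ locally uniformly off some hyperplane.

**Every sequence has a resolved subsequence.** To see this, consider a component with no subsequence converging in $\Omega$. After passing to a subsequence, one of three cases occurs.

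1. $s_m$ is bounded below and $\|A_m\|\to\infty$. Then $\det A_m\to\infty$, so $\phi_m\to0$ uniformly.
2. $A_m$ converges to a positive definite matrix and $|\mu_m|\to\infty$. Then $\phi_m\to0$ locally uniformly by (K).
3. $s_m\to0$. Let $e_n$ be a unit eigenvector for $s_m$. We may assume $e_n\to e$ and $e_n\cdot\mu_m\to a\in[-\infty,\infty]$. On a compact set disjoint from $\{x:e\cdot x=a\}$, the vector $z=A_m^{-1}(x-\mu_m)$ eventually satisfies $|z|\ge\delta/s_m$ for some $\delta>0$. There $\phi_m(x)\le\delta^{-p}|z|^pk_m(z)\to0$ uniformly.

For a resolved sequence $(\theta_n)$, let $g_n=\sum_{m\in S}\alpha_m\phi_m$. Let $g_\infty$ be the same sum at the limiting parameters. By (K), $f_{\theta_n}\to g_\infty$ almost everywhere.

**Lemma 10.** *Almost surely, along every resolved sequence, possibly depending on the sample and indexed by a subsequence of $\mathbb N$,*
$$\limsup\frac1n\Big(\ell_n(f_{\theta_n})-\kappa\sum_{m\notin S}t_m\Big)\le-D(g_\infty).$$

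*Proof.* Since $f_{\theta_n}\le g_n+\max_{m\notin S}\phi_m$, for $0<\varepsilon\le1$ we have
$$\log f_{\theta_n}\le\log(g_n+\varepsilon)+\sum_{m\notin S}\log^+(\phi_m/\varepsilon).\tag{1}$$

Fix $\varepsilon$ and $m\notin S$. There are bounded open sets $U$, with $P(U)$ arbitrarily close to one, on which $\phi_m\to0$ uniformly. Since $\liminf P_n(U)\ge P(U)$, the count $N$ in Lemma 7(b) is $o(n)$. So the $m$-th term of (1), summed over the sample, is at most $\kappa t_m+o(n)$.

The functions $\log(g_n+\varepsilon)$ are uniformly bounded. For almost every $x$, we have $g_n(x_n)\to g_\infty(x)$ whenever $x_n\to x$. Skorokhod's representation of $P_n\Rightarrow P$ and bounded convergence give
$$\int\log(g_n+\varepsilon)\,dP_n\to\int\log(g_\infty+\varepsilon)\,dP .$$
Subtract $\int\log f_0\,dP_n$, and let $\varepsilon\downarrow0$ using monotone convergence. ∎

### Proof of Theorem 1

Fix a countable set $\mathcal C$ of mixtures with finite $D$ such that $\inf_{\mathcal C\cap\mathcal G_j}D=D_j$ for every $j$. Almost surely, Lemma 8 and the strong law $\ell_n(g)/n\to-D(g)$ hold for all $g\in\mathcal C$. Put
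$$V=\min_j(D_j+\gamma j)=\inf_{g\in\mathcal G_M}\big(D(g)+\gamma\operatorname{ord}g\big).$$
Along a subsequence with $\gamma_n\to\gamma$, Lemma 8 gives $\liminf\ell_n(\hat f_n)/n\ge M\gamma-V$.

Pass to a resolved subsequence along which each $\kappa\hat t_m/n$ converges to some $\tau_m$. By Lemma 9, $\tau_m\le\gamma$. By Lemma 10,
$$M\gamma-V\le\sum_{m\notin S}\tau_m-D(g_\infty).$$
In particular $D(g_\infty)<\infty$, so $w=\int g_\infty>0$. Let $g=g_\infty/w$, which belongs to $\mathcal G_{|S|}$. The inequality becomes
$$\big[D(g)+\gamma\operatorname{ord}g-V\big]+\log\frac1w+\gamma\big(|S|-\operatorname{ord}g\big)+\sum_{m\notin S}(\gamma-\tau_m)\le0 .$$
Every term is nonnegative, so every term vanishes.

Thus $g\in\mathcal M_\gamma$ and $w=1$. The weights outside $S$ therefore tend to zero, and Scheffé's lemma gives $\|\hat f_n-g\|_1\to0$. If $\gamma>0$, we also get $|S|=\operatorname{ord}g$ and $\hat t_m/L_n\to1$ for $m\notin S$.

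Applying this argument to the floor with $L_n=\gamma n/\kappa+\log(n+1)$ shows that $\mathcal M_\gamma$ is nonempty for every $\gamma$. ∎

### Proof of Theorem 2

Apply Theorem 1 with $\gamma=0$ to each set of $j$ kernels for which the infimum of $D$ is finite. This shows that every finite $D_j$ is attained. Hence $D_j>0$ for $j<M_0$, and $\gamma^*>0$.

If $\|\hat f_n-f_0\|_1\to0$ along a resolved sequence, then $g_\infty=f_0$ almost everywhere, and so
$$|S|\ge M_0.\tag{2}$$

*Part 1.* Let $\gamma<\gamma^*$, and let $g\ne f_0$ have order $j$. If $j\ge M_0$, then $D(g)+\gamma j>\gamma M_0$ because $D(g)>0$. If $j<M_0$, the same inequality follows from $D(g)\ge(M_0-j)\gamma^*$. So $\mathcal M_\gamma=\{f_0\}$, and Theorem 1 gives consistency.

When $M=M_0$, (2) shows that every resolved subsequence of $\hat\theta_n$ converges to a parameter of $f_0$. This gives the claim about parameters.

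*Part 2.* Choose $j<M_0$, $g\in\mathcal C\cap\mathcal G_j$ and $\gamma'$ such that
$$D(g)/(M_0-j)<\gamma'<\limsup\gamma_n .$$
Suppose the MLE is consistent on a given sample path. Take a resolved subsequence along which $\gamma_n\ge\gamma'$. Lemmas 8, 9 and 10, together with (2), give
$$(M-j)\gamma_n-D(g)\le(M-M_0)\gamma_n\big(1+O(1/n)\big)+o(1).$$
This contradicts the choice of $\gamma'$. ∎

### Proof of Corollary 3

Every $f_0\in\mathcal G_M$ satisfies (P), so $L_n=o(n)$ suffices by Theorem 2. For necessity, it is enough to construct mixtures of order $M$ with arbitrarily small $\gamma^*$.

Suppose $g$ has order $j$ and $g\ge ak$ for some $a>0$. For $j=1$ we can take $g=k$. For $0<\sigma<1$ put
$$f^{(\sigma)}=(1-\sigma^{p/2})\,g+\sigma^{p/2}\cdot\sigma^{-p}k(\cdot/\sigma).$$
As $\sigma\to0$, we have $f^{(\sigma)}\to g$ in $L^1$, while the essential supremum of $f^{(\sigma)}$ tends to infinity.

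Suppose these densities had $j$-component representations along a sequence $\sigma\to0$. Since the suprema diverge, a resolved subsequence of the representations would have $|S|<j$. But $g_\infty=g$, which contradicts $\operatorname{ord}g=j$. So for small $\sigma$, the density $f^{(\sigma)}$ has order $j+1$, and it is at least $ak/2$.

Since $k(x/\sigma)\le k(x)\le g(x)/a$, convexity of relative entropy gives
$$\int f^{(\sigma)}\log(f^{(\sigma)}/g)\le\sigma^{p/2}\log(\sigma^{-p}/a)\to0 .$$
Iterate up to $j=M-1$. The last step gives $f_0$ of order $M$ with $\gamma^*\le D_{M-1}$ as small as we wish. ∎

## 5. Proof of Theorem 4

We first prove an inequality on the whole, unconstrained, parameter space. Steps 2 and 3 adapt the standard bracketing argument for likelihood ratios; compare [11].

**Proposition 11.** *Assume (T), (H) and $f_0\in\mathcal G_M$. Almost surely, for large $n$ and all $\theta$,*
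$$\ell_n(f_\theta)\le-\frac n2h^2(f_\theta,f_0)+\kappa\sum_{m=1}^Mt_m+C\log n .$$

*Proof.* By (T), $X_1$ has a moment of positive order. So $\rho_n\le n^r$ eventually, for a constant $r$.

*Step 1: extreme components.* Let
$$\Omega_n=\{(\mu,A):n^{-B}I\preceq A\preceq n^BI,\ |\mu|\le n^B\}.$$
For a sufficiently large constant $B$, every component outside $\Omega_n$ is at most $n^{-r-1}$ at all but $p$ observations. To see this, choose $B_1<B_2<B$ successively large and distinguish three cases.

* If $s<n^{-B_1}$, use Lemma 7(c).
* If $s\ge n^{-B_1}$ and $\|A\|>n^{B_2}$, then $\phi\le Cn^{(p-1)B_1-B_2}$.
* Otherwise $|\mu|>n^B$, and $\phi(X_i)\le Cn^{pB_1}\big(n^{B_2}/(n^B-n^r)\big)^\beta$.

Given $\theta$, let $g$ be the sum of the terms $\alpha_m\phi_m$ with $(\mu_m,A_m)\in\Omega_n$. There is a set $J$ of at most $Mp$ indices such that
$$f_\theta(X_i)\le g(X_i)+f_0(X_i)/n\qquad(i\notin J).\tag{3}$$
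Components in $\Omega_n$ are bounded by $n^C$. Each other component exceeds $1$ at no more than $p$ observations. Using $\log f_\theta\le\sum_m\log^+\phi_m$, Lemma 7(a) and $f_0(X_i)\ge n^{-r}$, we get
$$\sum_{i\in J}\log\frac{f_\theta(X_i)}{f_0(X_i)}\le\kappa\sum_mt_m+C\log n.\tag{4}$$

*Step 2: upper brackets.* By (T), there is a ball $W_n$ about the origin, of radius $n^C\ge n^r$, outside which each component in $\Omega_n$ has mass at most $1/n$.

For $x\in W_n$, the maps $(\mu,A)\mapsto A^{-1}(x-\mu)$ and $(\mu,A)\mapsto\log\det A$ are $n^C$-Lipschitz on $\Omega_n$. Put $\delta=n^{-1/\nu}$. There is then a net of at most $n^C$ points in $\Omega_n$ such that each component in $\Omega_n$ is bounded on $W_n$ by
$$(1+1/n)(\det A')^{-1}k_m^\delta\big(A'^{-1}(x-\mu')\big)$$
for some net point $(\mu',A')$. By (H), this function has integral at most $1+C/n$.

Round the weights up to multiples of $1/n$, add $f_0/n$, and set the result to zero outside $W_n$. This gives a deterministic family $\mathcal U_n$ of at most $n^C$ functions. For each $\theta$, some $u\in\mathcal U_n$ satisfies
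$$u\ge g+f_0/n\ \text{ on }W_n,\qquad\int(u-f_\theta)_+\le\int_{W_n}(u-g)\le C/n .$$

Put $v=\max(u,f_\theta)$. Then $\int v\le1+C/n$ and $h^2(v,f_\theta)\le C/n$. By the triangle inequality, $h^2(v,f_0)\ge\frac12h^2(f_\theta,f_0)-C/n$. Hence
$$\pi(u):=\int\sqrt{uf_0}\le\tfrac12\Big(1+\int v-h^2(v,f_0)\Big)\le1-\tfrac14h^2(f_\theta,f_0)+\frac Cn.\tag{5}$$

*Step 3: a union bound.* For fixed $u$ and $J$, the product $\prod_{i\notin J}\sqrt{u(X_i)/f_0(X_i)}$ has expectation $\pi(u)^{n-|J|}$. There are at most $n^C$ pairs $(u,J)$. By Markov's inequality and Borel–Cantelli, eventually all of them satisfy
$$\sum_{i\notin J}\log\frac{u(X_i)}{f_0(X_i)}\le2(n-|J|)\log\pi(u)+C\log n .$$
Combine this with (3), (4) and (5), using $\log y\le y-1$ and $h^2\le2$. ∎

**Proof of Theorem 4.** The MLE is consistent by Theorem 2. Since every subsequence has a resolved subsequence, (2) shows that the $M_0$ largest $\hat s_m$ stay bounded away from zero. Let $Q_n$ be the set of the other indices.

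Compare Proposition 11 with Lemma 8 for $g=f_0$. This gives
$$\frac n2h^2(\hat f_n,f_0)+\kappa\sum_{m\in Q_n}(L_n-\hat t_m)\le O(\log n).$$
By Lemma 9, each summand is at least $-O(\log n)$. All the claims follow. ∎

**Remark.** Proposition 11 also shows that unconstrained maximization of $\ell_n(f_\theta)-\kappa\sum_mt_m$ gives $h^2=O(\log n/n)$. The multiplier of this logarithmic penalty is constant, whereas the sufficient condition in [1] uses a multiplier of order $\log^2n$.

## 6. Proof of Theorem 5

Gaussian kernels satisfy (T) and (H), and all $D_j$ are finite. The set $\mathcal M^*=\mathcal M_{\gamma^*}\setminus\{f_0\}$ consists of the mixtures $g$ of order $j<M_0$ with $D(g)=(M_0-j)\gamma^*$. It is nonempty because the $D_j$ are attained.

*The constant $b^*$.* For $g\neq f_0$ the ratio $g/f_0$ is not constant, so $b^*>0$.

For finiteness, it suffices to bound $\operatorname{sd}$ along any sequence $g^{(n)}\in\mathcal M^*$ with resolved parameters. If $g_\infty=0$, then $\sqrt{g^{(n)}}$ is bounded in $L^2$ and tends to zero almost everywhere, hence weakly. This would give
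$$D(g^{(n)})\ge-2\log\int\sqrt{g^{(n)}f_0}\to\infty,$$
which is impossible. So some component converges with positive limiting weight, and $\log(g^{(n)}/f_0)(x)\ge-C(1+|x|^2)$ for large $n$. Also $(\log^+y)^2\le y$ and $E(g^{(n)}/f_0)(X_1)=1$. Thus $\operatorname{sd}(g^{(n)})$ is bounded.

*A locally uniform law of the iterated logarithm.* Put
$$Z_n(g)=\frac{\ell_n(g)+nD(g)}{\sqrt{2n\log\log n}} .$$
For fixed $g$, the Hartman–Wintner theorem gives $\limsup Z_n(g)=\operatorname{sd}(g)$ almost surely.

We also use the compact law of the iterated logarithm [7]. It states that the partial sums of i.i.d. centered square-integrable variables in a separable Hilbert space, divided by $\sqrt{2n\log\log n}$, almost surely form a relatively compact sequence.

Let $\vartheta$ range over a closed ball inside the open parameter set of $j$-component Gaussian mixtures with positive weights. The function $\log(f_\vartheta/f_0)(x)$ and each of its $\vartheta$-derivatives are bounded there by polynomials in $|x|$. So $\vartheta\mapsto\log(f_\vartheta/f_0)(X_1)$ is a square-integrable random element of every $L^2$-Sobolev space on the ball.

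Choose such a space that embeds in the continuous functions. The functions $\vartheta\mapsto Z_n(f_\vartheta)$ are then almost surely equicontinuous. Apply Hartman–Wintner on a countable dense set, use continuity of $\operatorname{sd}(f_\vartheta)$, and cover the parameter set by countably many balls. Almost surely, along any subsequence and for any limit $\vartheta$ with positive weights,
$$\vartheta_n\to\vartheta\quad\Longrightarrow\quad\limsup Z_n(f_{\vartheta_n})\le\operatorname{sd}(f_\vartheta).\tag{6}$$

*Inconsistency.* Suppose $\limsup b_n<b^*$. By Theorem 2 we may assume $L_n=O(n)$. Choose $g\in\mathcal M^*$, of order $j$, with $\operatorname{sd}(g)>(M_0-j)\limsup b_n$.

On a path where the MLE is consistent, (2), Lemma 9 and Proposition 11 give
$$\ell_n(\hat f_n)\le(M-M_0)\kappa L_n+O(\log n).$$
By Lemma 8, it follows that $\ell_n(g)+(M_0-j)\kappa L_n\le O(\log n)$. Since $D(g)=(M_0-j)\gamma^*$, this says $Z_n(g)\le(M_0-j)b_n+o(1)$. By Hartman–Wintner, such paths form a null set.

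*Consistency.* Suppose $\liminf b_n>b^*$, so that $\gamma_n\le\gamma^*$ eventually. Suppose the MLE is not consistent on a given path.

Recall that $\mathcal M_\gamma=\{f_0\}$ for $\gamma<\gamma^*$. The proof of Theorem 1 therefore gives a resolved subsequence along which
$$\gamma_n\to\gamma^*,\qquad g_\infty=g\in\mathcal M^*,\qquad |S|=j=\operatorname{ord}g,\qquad \hat t_m/L_n\to1\quad(m\notin S).$$
Since $|S|=\operatorname{ord}g$, the limiting weights in $S$ are positive. So (6) applies to $\tilde g_n=g_n/\int g_n$.

Almost surely $\max_{i\le n}|X_i|^2=O(\log n)$. Hence $\min_{i\le n}g_n(X_i)\ge n^{-B}$ for large $n$, with $B$ depending on the path and the subsequence. Apply (1) with $\varepsilon=n^{-B-1}$.

For $m\notin S$, the eigenvalue $\hat s_m$ is exponentially small. By Lemma 7(c), $\phi_m$ then exceeds $\varepsilon$ at no more than $p$ observations. Also $g_n+\varepsilon\le(1+1/n)\tilde g_n$ at every observation. Lemmas 7(a) and 9 give
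$$\ell_n(\hat f_n)\le\ell_n(\tilde g_n)+(M-j)\kappa L_n+O(\log n).$$
By Lemma 8 with $f_0$, the left side is at least $(M-M_0)\kappa L_n-O(\log n)$. Moreover $D(\tilde g_n)\ge D_j\ge(M_0-j)\gamma^*$. Therefore
$$Z_n(\tilde g_n)\ge(M_0-j)b_n-o(1).$$
This contradicts (6), because $\operatorname{sd}(g)\le(M_0-j)b^*$. ∎
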